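\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{0mm}%
{\medskipamount}{-0.5em}{\normalfont\normalsize}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Slc}{\bS_{lc}}
\newcommand{\Sac}{\bS_{lc\text{-}acyc}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ul}{\underline}
\newcommand{\uR}{\ul{\R}}
\newcommand{\uZ}{\ul{\Z}}
\newcommand{\uT}{\ul{\T}}
\newcommand{\uG}{\ul{G}}
\newcommand{\uK}{\ul{K}}
\newcommand{\uF}{\ul{F}}
\newcommand{\Hom}{\mathrm{Hom}}
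\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\uHom}{\ul{\Hom}}
\newcommand{\uExt}{\ul{\Ext}}
\DeclareMathOperator*{\colim}{colim}

\title{Small subgroups and duality for\\ topological abelian group stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bunke, Schick, Spitzweck and Thom on the
vanishing of the sheaves $\uExt^i(\uG,\uT)$, $i=1,2$, for locally compact
abelian groups $G$. If $G$ is compact, then every class vanishes on a small
closed subgroup and therefore comes from a Lie quotient. To see this one needs
only the first terms of the bar complex and an average over Haar measure. The
argument uses no spectral sequence and no Breen--Deligne resolution, and it
makes the torsion and divisibility hypotheses of the original theorem
unnecessary. Pontrjagin duality for group stacks follows.
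\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Duality for sheaves and group stacks}

\subsubsection{}
Let $\T=\R/\Z$. The dual $\widehat G$ of a locally compact abelian group $G$
consists of the continuous homomorphisms $G\to\T$, and Pontrjagin's theorem
identifies $G$ with the dual of $\widehat G$. Bunke, Schick, Spitzweck and Thom
\cite{BSST} carried this duality over to group stacks. They work on the site
$\bS$ of compactly generated Hausdorff spaces and open coverings. There $G$ is
replaced by the sheaf $\uG$ of continuous maps to $G$, and the dual of an
abelian sheaf $M$ is $D(M):=\uHom(M,\uT)$.

\subsubsection{}
An abelian group stack, or strictly commutative Picard stack, $P$ has a sheaf
$H^0(P)$ of isomorphism classes and a sheaf $H^{-1}(P)$ of automorphisms of the
unit. Its dual $D(P)$ is the stack of additive functors $P\to\cB\uT$. One
expects $D$ to dualize the two sheaves and to interchange them. The obstructions
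lie in $\uExt^i(H^0(P),\uT)$ for $i=1,2$. Duality for stacks thus comes down to
a vanishing theorem.

\subsection{Admissible groups}

\subsubsection{}
A space is acyclic if its higher sheaf cohomology with constant coefficients
vanishes. It is locally acyclic if every open subset is covered by acyclic open
sets.\footnote{In \cite[Sec.~3.4]{BSST} the covering condition is written for
the space itself and is taken to pass to open subsets, as it must in order to
define a site.} Let $\Sac\subset\Slc\subset\bS$ be the sub-sites of locally
compact locally acyclic spaces and of locally compact spaces. The following
definition is that of \cite[1.4.3]{BSST}.

\begin{ddd}\label{adm}
A locally compact abelian group $G$ is admissible on one of these three sites if
the sheaves $\uExt^1(\uG,\uT)$ and $\uExt^2(\uG,\uT)$ on $\bS$ restrict to zero
on that site.
\end{ddd}

One can also form the $\uExt$-sheaves within the sub-site. Our results hold for
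that variant as well, see Section \ref{change}.

\subsubsection{}
The subject of this paper is the vanishing theorem
\cite[Thm.~1.10 $=$ Thm.~4.8]{BSST}. We prove it in the following stronger form.

\begin{theorem}\label{main}
Let $G$ be a locally compact abelian group.
\begin{enumerate}
\item $G$ is admissible on $\Sac$.
\item If $G$ has an open subgroup $C\times\R^n$, with $C$ compact, such that the
quotient is finitely generated, then $G$ is admissible on $\bS$, and hence on
$\Slc$.
\end{enumerate}
\end{theorem}

In \cite{BSST} both parts assume the two-three condition, a restriction on $G$
at the primes $2$ and $3$ which the authors conjectured to be superfluous. Their
second part also assumes that multiplication by each prime has local sections on
the identity component, and its conclusion is limited to $\Slc$. The hypothesis
on the quotient cannot simply be dropped: they show that
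$\bigoplus_{\mathbb N}\Z/2\Z$ is not admissible on $\Slc$.

\subsubsection{}
As in \cite[Sec.~5.1]{BSST}, duality for stacks is a formal consequence.

\begin{theorem}\label{stacks}
Let $P$ be a Picard stack on $\bS$, $\Slc$ or $\Sac$ with
$H^i(P)\cong\ul{G_i}$, $i=-1,0$, for locally compact abelian groups $G_i$. On
the first two sites assume that $G_0$ and $\widehat{G_{-1}}$ satisfy the
hypothesis of Theorem \ref{main}(2). Then the evaluation $P\to D(D(P))$ is an
equivalence.
\end{theorem}

The application to $T$-duality in \cite[Sec.~6]{BSST}, which ends with the
comparison of Picard stacks and $T$-duality triples, is not reproved here. The
groups whose admissibility it needs are $\Z^n$ and $\T^n$.

\subsection{The method and earlier work}

\subsubsection{}
The difficult case is that of a compact group $G$. We do not compute any
cohomology of $G$. Instead we restrict a given $\uExt$-class to smaller and
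smaller closed subgroups $K$, and three things happen.
\begin{enumerate}
\item The classes in the higher cohomology of the spaces $K^p$ which stand in
the way of a description by cocycles vanish, since such classes are locally
zero.
\item A continuous $\T$-valued cocycle lifts to $\R$, where averaging makes it a
coboundary.
\item What remains is a bicharacter. It becomes trivial because $\T$ has no
small subgroups.
\end{enumerate}
So the class comes from a Lie group $G/K$, and only finite groups and the circle
are left to treat.

\subsubsection{}
The proof in \cite[Sec.~4]{BSST} handles profinite and connected groups
separately. It compares two spectral sequences of the bar complex with integral
coefficients, and it distinguishes their terms by the weights with which the
integers act. Weights can coincide modulo $2$ and $3$, which explains the
two-three condition. From that proof we keep the bar complex, the Haar average
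for real coefficients, and the reductions of Lemma \ref{formal} and Section
\ref{reduction}. We quote none of its results.

\subsubsection{}
The closest later work is the calculation by Clausen and Scholze of $R\uHom$
between locally compact groups in condensed abelian groups
\cite[Lecture IV]{Sch}; see also \cite{HS} and \cite[Sec.~2]{Cl}. It covers all
degrees and needs no two-three condition. Over locally compact spaces one can
deduce Theorem \ref{main} from it by the comparison in Section \ref{change}, so
there only our proof is new. Their proof rests on the Breen--Deligne resolution,
whose existence is shown with the stable homology of Eilenberg--MacLane spaces.
It also uses a homotopy between two doubling maps of this resolution, norm
estimates for real cohomology, and the cohomology of infinite tori. The proof of
Theorem \ref{main} in Sections \ref{sheaves} and \ref{admissibility} needs none
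of these.

\subsubsection{}
Three further ideas have precedents. Calculating extensions of sheaves from
complexes of the sheaves $\Z[G^p]$ goes back to Breen \cite{Bre}. That small
cocycles are coboundaries, and that cohomology classes of compact groups come
from Lie quotients, is familiar in measurable group cohomology \cite{AM}. The
use of the multiplication of $\R$ in Lemma \ref{interval} is suggested by the
theory of solid groups, in which $\R$-modules become zero \cite{Sch,RC}.

\section{Sheaves on sites of topological spaces}\label{sheaves}

\subsection{Extension groups over a space}

\subsubsection{}
From now on all groups are abelian and written additively, and all spaces are
Hausdorff. To avoid questions of size we bound the cardinality of spaces by a
sufficiently large strong limit cardinal. For a space $X$ let $\Z[X]$ be the
free abelian sheaf on $\ul X$. It is torsion-free and hence flat.

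\subsubsection{}
For abelian sheaves $M,\cF$ and $U\in\bS$ put
$$\Ext^i_U(M,\cF):=\Ext^i(\Z[U]\otimes M,\cF)\ .$$
If $\cF\to J^\bullet$ is an injective resolution, this is the cohomology of
$\uHom(M,J^\bullet)(U)$. Hence there are long exact sequences in $M$ and $\cF$,
and $\uExt^i(M,\cF)$ is the sheafification of $U\mapsto\Ext^i_U(M,\cF)$. For
$a\in A\in\bS$ its \emph{stalk} at $(A,a)$ is $\colim_U\Ext^i_U(M,\cF)$, where
$U$ runs through the open neighbourhoods of $a$ in $A$. A sheaf vanishes on one
of our sites if and only if its stalks vanish for all $A$ in that site.

\begin{lem}\label{formal}
On each of the three sites the following hold.
\begin{enumerate}
\item Let $0\to G'\to G\to G''\to0$ be an extension of locally compact groups
with local sections. If $G'$ and $G''$ are admissible, then so is $G$.
\item If $\uExt^i(\uG,\uR)$ and $\uExt^{i+1}(\uG,\uZ)$ vanish for $i=1,2$, then
$G$ is admissible.
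\end{enumerate}
\end{lem}
\begin{proof}
An extension with local sections gives a short exact sequence of sheaves. Take
the long exact sequences of the given extension and of $0\to\Z\to\R\to\T\to0$.
\end{proof}

\subsection{Cohomology of spaces}

\subsubsection{}
If $X$ is locally compact, then $U\times X$ with the product topology belongs to
$\bS$, and $\Z[U]\otimes\Z[X]=\Z[U\times X]$. Therefore
\begin{equation}\label{free}
\Ext^q_U(\Z[X],\cF)=H^q(U\times X,\cF)\ .
\end{equation}
The right-hand side is ordinary sheaf cohomology. Indeed, restriction to the
open subsets of a space is exact. It takes injective sheaves to flabby ones,
because $\Z[V]\to\Z[W]$ is injective for an open inclusion $V\subseteq W$.

\subsubsection{}
A cohomology class of positive degree vanishes in a neighbourhood of each point,
and $H^q([0,1],\uZ)=0$ for $q\ge1$. Beyond this we use two textbook facts
\cite[II.9 and II.10]{Bredon}.

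\begin{fact}\label{soft}
On a paracompact space, a sheaf of modules over the sheaf of continuous real
functions has no higher cohomology.
\end{fact}

\begin{fact}\label{taut}
If $X$ is compact, $a\in A$, and $\cF$ is a sheaf on $A\times X$, then
$$\colim_{U\ni a}H^q(U\times X,\cF)\cong H^q(X,\cF_{|\{a\}\times X})\ .$$
\end{fact}

\section{Admissibility of locally compact groups}\label{admissibility}

\subsection{Reduction to discrete, vector and compact groups}\label{reduction}

\subsubsection{}
We first deduce Theorem \ref{main} from three special cases, which occupy the
rest of this section.

\begin{proof}[Proof of Theorem \ref{main}]
By the structure theorem \cite[24.30]{HR}, every locally compact group $G$ has
an open subgroup $C\times\R^n$ with $C$ compact. The quotient $\Gamma$ is
discrete, so $G\to\Gamma$ has a continuous section. The groups $\R$ and $C$ are
admissible on $\bS$ by Propositions \ref{circle} and \ref{compact}. By
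Proposition \ref{discrete} the group $\Gamma$ is admissible on $\Sac$, and on
$\bS$ if it is finitely generated. Now apply Lemma \ref{formal}(1).
\end{proof}

\subsection{The bar complex}

\subsubsection{}
For a compact group $K$ put $B_p:=\Z[K^p]$, with the differential
$$\partial[x_1|\dots|x_p]=[x_2|\dots|x_p]
+\sum_{j=1}^{p-1}(-1)^j[x_1|\dots|x_j+x_{j+1}|\dots|x_p]
+(-1)^p[x_1|\dots|x_{p-1}]\ .$$
This is the sheafification of the bar complexes of the abstract groups $\uK(V)$,
$V\in\bS$. The following fact is our only algebraic input
\cite[V.6.4]{Brown}.

\begin{fact}\label{homology}
For an abelian group $L$ the map $[x]\mapsto x$ induces $H_1(L;\Z)\cong L$, and
$x\wedge y\mapsto[x|y]-[y|x]$ induces $\Lambda^2L\cong H_2(L;\Z)$.
\end{fact}

Let $N$ and $Z$ be the image and the kernel of $\partial:B_2\to B_1$. Since
sheafification is exact, we obtain exact sequences
\begin{equation}\label{two}
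0\to N\to B_1\to\uK\to0\ ,\qquad 0\to Z\to B_2\to N\to0\ ,
\end{equation}
natural in $K$. Moreover, the map
$$\kappa:B_2\to Z\ ,\qquad [x|y]\mapsto[x|y]-[y|x]\ ,$$
is biadditive modulo $\partial B_3$, and $Z=\partial B_3+\kappa B_2$ as sheaves.

\subsubsection{}
Fix a point $a\in A\in\bS$ and a compact group $G$. We treat two cases at once.
Each consists of a coefficient group $F$ and a family $\cK$ of closed subgroups
of $G$.
\begin{itemize}
\item[(R)] $F=\R$ and $\cK=\{G\}$.
\item[(T)] $F=\T$, and $\cK$ consists of the annihilators $\Lambda^\perp$ of the
finitely generated subgroups $\Lambda\subseteq\widehat G$.
\end{itemize}
The pairs $(U,K)$ of an open neighbourhood $U$ of $a$ and a group $K\in\cK$ are
directed downwards by inclusion. By \emph{shrinking} we mean passing to a
smaller pair. The group $G=\Hom(\widehat G,\T)$ carries the topology of
pointwise convergence. Hence in case (T) \emph{we can shrink $U\times K^p$ into
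any given neighbourhood of $(a,0)$ in $A\times G^p$.}

A continuous map $f:U\times K^p\to F$ is the same as an element of
$\Ext^0_U(B_p,\uF)$. We write $\delta f:=f\circ\partial$, and call $f$ a cocycle
if $\delta f=0$.

\begin{lem}\label{shrink}
In both cases the following hold.
\begin{enumerate}
\item A class in $H^q(U\times K^p,\uF)$, $q\ge1$, vanishes after shrinking.
\item For $p=2,3$, a cocycle $f:U\times K^p\to F$ is, after shrinking, of the
form $\delta g$ with $g:U\times K^{p-1}\to F$ continuous.
\item A continuous map $c:U\times K^2\to F$ which is biadditive on $K^2$
vanishes after shrinking.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Case} (R). The restriction of $\uR$ to $\{a\}\times K^p$ is a module over
the continuous functions on $K^p$. So (1) follows from Facts \ref{soft} and
\ref{taut}. For (2), use the normalized Haar measure of $K$ to define the
continuous function
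\begin{equation}\label{haar}
g(u;x_1,\dots,x_{p-1}):=(-1)^p\int_K f(u;x_1,\dots,x_{p-1},t)\,dt\ .
\end{equation}
Integrating the equation $\delta f(u;x_1,\dots,x_p,t)=0$ over $t$ gives
$\delta g=f$, by translation invariance. In (3) the image of $c(u;-,y)$ is a
compact subgroup of $\R$, hence zero.

\emph{Case} (T). The class in (1) vanishes on a neighbourhood of $(a,0)$, and we
shrink into this neighbourhood.

For (2), shrink so that $f$ has a continuous lift $\tilde f:U\times K^p\to\R$.
The function $\delta\tilde f$ is continuous with integer values. After shrinking
again it is constant, equal to its value at $(a,0)$. This value is $0$ for $p=2$
and $\tilde f(a,0)$ for $p=3$. In the latter case we subtract this integer from
$\tilde f$. Then $\tilde f$ is a real cocycle. Apply (\ref{haar}) to it and
reduce modulo $\Z$.

In (3) we have $c(a;0,0)=0$. After shrinking, $c$ takes values in the image of
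$(-\frac14,\frac14)$ in $\T$. This arc contains no non-zero subgroup, while the
image of $c(u;-,y)$ is a subgroup. Thus $c=0$.
\end{proof}

\subsubsection{}
Let $M$ be a sheaf which depends functorially on $K$, such as $\uK$, $B_p$, $N$
or $Z$. We put
$$E^i(M):=\colim_{(U,K)}\Ext^i_U(M,\uF)\ .$$
Filtered colimits are exact, so the sequences (\ref{two}) induce long exact
sequences of these groups.

\begin{prop}\label{key}
In both cases $E^1(\uK)=E^2(\uK)=0$.
\end{prop}
\begin{proof}
By (\ref{free}) and Lemma \ref{shrink}(1) we have $E^q(B_p)=0$ for $q\ge1$. The
long exact sequences therefore give
\begin{align*}
E^1(\uK)&\cong\operatorname{coker}\bigl(E^0(B_1)\to E^0(N)\bigr)\ ,\\
E^2(\uK)\cong E^1(N)&\cong\operatorname{coker}\bigl(E^0(B_2)\to E^0(Z)\bigr)\ .
\end{align*}

Let $\phi\in E^0(N)$. Then $\phi\circ\partial\in E^0(B_2)$ is a cocycle. By
Lemma \ref{shrink}(2) it equals $g\circ\partial$ for some $g\in E^0(B_1)$. Since
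$N=\partial B_2$, we get $\phi=g_{|N}$. Hence $E^1(\uK)=0$.

Let $\phi\in E^0(Z)$. Then $\phi\circ\partial\in E^0(B_3)$ is a cocycle, so it
equals $g\circ\partial$ for some $g\in E^0(B_2)$. The difference
$\psi:=\phi-g_{|Z}$ vanishes on $\partial B_3$. Consequently $\psi\circ\kappa$
is represented by a continuous biadditive map $U\times K^2\to F$, and
$\psi\circ\kappa=0$ by Lemma \ref{shrink}(3). Since
$Z=\partial B_3+\kappa B_2$, we get $\psi=0$, that is $\phi=g_{|Z}$. Hence
$E^2(\uK)=0$.
\end{proof}

\subsection{Discrete groups}

\subsubsection{}
Since $\uHom(\uZ,-)$ is the identity functor, we have $\uExt^q(\uZ,\cF)=0$ for
all $\cF$ and $q\ge1$.

\begin{prop}\label{discrete}
A discrete group $\Gamma$ is admissible on $\Sac$. If it is finitely generated,
then it is admissible on $\bS$.
\end{prop}
\begin{proof}
We have just seen that $\Z$ is admissible on $\bS$. The resolution
$\Z\xrightarrow{n}\Z$ shows that $\uExt^2(\ul{\Z/n\Z},\uT)=0$, and that
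$\uExt^1(\ul{\Z/n\Z},\uT)$ is the cokernel of $n:\uT\to\uT$. This cokernel is
zero because $n:\T\to\T$ is a covering. Lemma \ref{formal}(1) now gives the
second assertion.

For arbitrary $\Gamma$ choose a free resolution $0\to L_1\to L_0\to\Gamma\to0$.
The sheaves $\ul{L_j}$ are sums of copies of $\uZ$, so
$\Ext^q_U(\ul{L_j},\cF)=\Hom(L_j,H^q(U,\cF))$. If $\cF$ has no higher cohomology
on $U$, it follows that
$$\Ext^1_U(\ul\Gamma,\cF)=\Ext^1_\Z(\Gamma,\cF(U))\ ,\qquad
\Ext^q_U(\ul\Gamma,\cF)=0\quad\text{for }q\ge2\ .$$
Let $a\in A\in\Sac$. The acyclic open neighbourhoods of $a$ are cofinal, so the
stalk of $\uExt^q(\ul\Gamma,\uZ)$ vanishes for $q\ge2$. The $\sigma$-compact
open neighbourhoods are also cofinal, and they are paracompact. By Fact
\ref{soft} and the divisibility of $\uR(U)$, the stalk of
$\uExt^q(\ul\Gamma,\uR)$ vanishes for $q\ge1$. Apply Lemma \ref{formal}(2).
\end{proof}

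\subsection{The groups $\R$ and $\T$}

\subsubsection{}
Integral cohomology is homotopy invariant, and the identity of $\R$ is homotopic
to zero through homomorphisms. The next lemma combines these two observations.

\begin{lem}\label{interval}
We have $\uExt^q(\uR,\uZ)=0$ for all $q\ge0$.
\end{lem}
\begin{proof}
Let $I=[0,1]$, and let $\uZ\to J^\bullet$ be an injective resolution. By
(\ref{free}) and Fact \ref{taut}, the cohomology sheaves of
$\uHom(\Z[I],J^\bullet)$ have stalks $H^q(I,\uZ)$. So the map
$$J^\bullet\to\uHom(\Z[I],J^\bullet)$$
induced by $I\to *$ is a quasi-isomorphism. Since $\Z[I]$ is flat, both
complexes consist of injectives, and the map is a homotopy equivalence. Hence,
for every sheaf $M$, the projection $\Z[I]\otimes M\to M$ induces an isomorphism
on $\Ext^q(-,\uZ)$. The end points of $I$ give two sections $e_0,e_1$ of this
projection. They must induce the same map on $\Ext^q(-,\uZ)$.

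Take $M=\Z[U]\otimes\uR$. The multiplication $I\times\R\to\R$ defines a morphism
$\mu:\Z[I]\otimes M\to M$ with $\mu e_0=0$ and $\mu e_1=\mathrm{id}$. Thus the
identity of $\Ext^q_U(\uR,\uZ)$ is zero.
\end{proof}

\begin{prop}\label{circle}
The groups $\T$ and $\R$ are admissible on $\bS$.
\end{prop}
\begin{proof}
Let $i=1,2$. Proposition \ref{key} in case (R), with $G=\T$, says that all
stalks of $\uExt^i(\uT,\uR)$ vanish. In the exact sequence
$$\uExt^i(\uZ,\uZ)\to\uExt^{i+1}(\uT,\uZ)\to\uExt^{i+1}(\uR,\uZ)$$
the first term is zero, and so is the last by Lemma \ref{interval}. Hence $\T$
is admissible by Lemma \ref{formal}(2). Lemma \ref{formal}(1), applied to
$0\to\Z\to\R\to\T\to0$, then shows that $\R$ is admissible.
\end{proof}

\subsection{Compact groups}

\subsubsection{}
Let $G$ be compact, let $\Lambda\subseteq\widehat G$ be finitely generated, and
put $K=\Lambda^\perp$. Then $G/K=\widehat\Lambda$ is the product of a torus
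$\T^n$ and a finite group.

\begin{lem}\label{section}
The sequence of sheaves $0\to\uK\to\uG\to\ul{G/K}\to0$ is exact.
\end{lem}
\begin{proof}
We need local sections of $G\to G/K$. By translation it suffices to find one
near $0$. Let $\lambda_1,\dots,\lambda_n$ be a basis of $\Hom(\Lambda,\Z)$.
Since $\R$ is divisible, these extend to homomorphisms
$\lambda_j:\widehat G\to\R$. The map
$$\R^n\to G=\Hom(\widehat G,\T)\ ,\qquad
t\mapsto\textstyle\sum_jt_j\lambda_j\bmod\Z\ ,$$
is continuous. Its composition with $G\to G/K$ is the covering $\R^n\to\T^n$ of
the open subgroup $\T^n$. A local inverse of this covering gives the section.
\end{proof}

\begin{prop}\label{compact}
Every compact group $G$ is admissible on $\bS$.
\end{prop}
\begin{proof}
Let $i=1,2$, and let $\xi$ belong to the stalk of $\uExt^i(\uG,\uT)$ at $(A,a)$.
By Proposition \ref{key} in case (T), there is a group $K\in\cK$ such that $\xi$
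restricts to zero in the stalk of $\uExt^i(\uK,\uT)$. By Lemma \ref{section} the
class $\xi$ comes from the stalk of $\uExt^i(\ul{G/K},\uT)$. But $G/K$ is a
finite product of circles and finite cyclic groups. It is admissible on $\bS$ by
Propositions \ref{discrete} and \ref{circle} and Lemma \ref{formal}(1). Hence
$\xi=0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Duality of locally compact group stacks}

\subsection{Change of site}\label{change}

\subsubsection{}
For Picard stacks on a sub-site one needs the $\uExt$-sheaves formed within that
sub-site, as in \cite[Def.~4.2]{BSST}. For $\Slc$ there is nothing to add. This
site is closed under open subsets and under products with locally compact
spaces, so Sections \ref{sheaves} and \ref{admissibility} apply word for word
with $\Slc$ in place of $\bS$. The following lemma passes from $\Slc$ to $\Sac$,
whether or not $G$ belongs to $\Sac$.

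\subsubsection{}
Here, and only here, we use condensed sets, and we need only the cohomology of
spaces. For compact $X$ there is a natural isomorphism
$H^q_{cond}(X,\Z)\cong H^q(X,\uZ)$, and $H^q_{cond}(X,\R)=0$ for $q\ge1$
\cite[Thms.~3.2 and 3.3]{Sch}.

\begin{lem}\label{compare}
For a locally compact group $G$ and $U\in\Sac$, the groups $\Ext^i_U(\uG,\uT)$
formed on $\Slc$ and on $\Sac$ are naturally isomorphic.
\end{lem}
\begin{proof}
Let $\bC$ be either site. It contains the extremally disconnected compact
spaces, whose open coverings are refined by finite partitions into open sets.
Restriction to these spaces is therefore an exact functor $r$ from abelian
sheaves on $\bC$ to condensed abelian groups, which preserves colimits and
tensor products. Let $r_*$ be its right adjoint. Then $R^qr_*(r\uT)$ is the
sheafification of $V\mapsto H^q_{cond}(V,\T)$.

For $q=0$ this is $\uT$. For $q\ge1$, restrict a class to a compact
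neighbourhood $X$ of a given point of $V$. By the results just quoted it becomes
a class in $H^{q+1}(X,\uZ)$, and so it vanishes on a smaller neighbourhood. Thus
$Rr_*(r\uT)\cong\uT$. By adjunction, $\Ext^i_U(\uG,\uT)$ formed on $\bC$ is
$\Ext^i(\Z[U]\otimes\uG,\uT)$ formed in condensed abelian groups. The latter
does not depend on $\bC$.
\end{proof}

\subsection{Pontrjagin duality}

\subsubsection{}
On $\bS$ and $\Slc$, the presentation $\Z[G^2]\to\Z[G]\to\uG\to0$ shows that a
section of $D(\uG)$ over $U$ is a continuous map $U\times G\to\T$ which is
additive in $G$. By the exponential law this is a continuous map
$U\to\widehat G$. So $D(\uG)\cong\ul{\widehat G}$. By Lemma \ref{compare} with
$i=0$ the same holds on $\Sac$. Classical Pontrjagin duality now says that the
evaluation $\uG\to D(D(\uG))$ is an isomorphism.

\subsubsection{}
We use Deligne's description of Picard stacks \cite[1.4.13--1.4.18]{Del}. Every
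Picard stack $P$ comes from a complex of sheaves $L$ in degrees $-1,0$ with the
same cohomology sheaves. A morphism is an equivalence if it induces isomorphisms
on $H^{-1}$ and $H^0$. The stack $D(P)$ comes from
$\tau_{\le0}R\uHom(L,\uT[1])$.

\begin{proof}[Proof of Theorem \ref{stacks}]
Apply $R\uHom(-,\uT[1])$ to the triangle $H^{-1}(P)[1]\to L\to H^0(P)$. We get
$H^{-1}(D(P))\cong D(H^0(P))$ and an exact sequence
$$0\to\uExt^1(H^0(P),\uT)\to H^0(D(P))\to D(H^{-1}(P))\to\uExt^2(H^0(P),\uT)\ .$$
The two $\uExt$-sheaves vanish by Theorem \ref{main} and Section \ref{change}.
So the pairing $P\times D(P)\to\cB\uT$ identifies $H^{-1}(D(P))$ with
$\ul{\widehat{G_0}}$ and $H^0(D(P))$ with $\ul{\widehat{G_{-1}}}$.

The group $\widehat{G_{-1}}$ is admissible too, so the same argument applies to
$D(P)$. It gives $H^i(D(D(P)))\cong D(D(\ul{G_i}))$ for $i=-1,0$. The evaluation
$P\to D(D(P))$ is adjoint to the same pairing. On $H^i$ it therefore induces, up
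to sign, the evaluation of $\ul{G_i}$, which is an isomorphism. Hence it is an
equivalence.
\end{proof}

\end{document}
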